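\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Dsl}{\Delta_{\mathfrak{sl}_3}}
\newcommand{\DA}{\Delta_{\mathcal{A}}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\coev}{\operatorname{coev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\RT}{\operatorname{RT}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Twisted Bands and the Alexander Specializations\\
of the Quantum $\mathfrak{sl}_3$ Polynomial}
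\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantum $\mathfrak{sl}_3$ at a fourth root of unity defines a two-variable
knot polynomial $\Dsl$. Harper proved that it reduces to the Alexander
polynomial along three curves of parameters, and that no other substitution
has this property. We give a short proof based on the full twist of two
antiparallel strands. On all three curves, the Conway skein relation follows
from a dimension count in one four-dimensional weight space. Off the curves,
a cubic relation for the twist excludes every specialization of the Alexander
polynomial. The proof needs no direct sum decompositions, modified traces, or
machine computations.
\end{abstract}

\section{Introduction}

\subsection{An overview of the invariant}
The Reshetikhin--Turaev construction turns representations of quantum groups
into invariants of tangles \cite{RT}. At a root of unity, these
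representations come in continuous families, and the highest weight becomes a
variable of the invariant. For $\mathfrak{sl}_2$ at $\zeta=\sqrt{-1}$ the
result is the Alexander polynomial $\DA$ \cite{Murakami}. We normalize it by
$\DA(\mathcal L)(u)=\nabla(\mathcal L)(u^{1/2}-u^{-1/2})$, where $\nabla$ is
the Conway polynomial.

For $\mathfrak{sl}_3$ at the same root of unity, the eight-dimensional Verma
modules give Harper's Laurent polynomial $\Dsl(t_1,t_2)$ \cite{Harper}. These
modules become reducible along three curves in $(\C^\times)^2$, namely
$t_1^2=1$, $t_2^2=1$, and $(t_1t_2)^2=-1$.

\subsection{Main results}
We give a new proof of the main theorem of \cite{Harper}, stated there as
Theorem 1.2.

\begin{Theorem}\label{thm:main}
Every knot $\K$ satisfies
\[
\Dsl(\K)(t,\pm1)=\Dsl(\K)(\pm1,t)=\Dsl(\K)(t,\pm\zeta/t)=\DA(\K)(t^4).
\]
Conversely, let $t,s\in\C^\times$ be such that
$\Dsl(\K)(t,s)=\DA(\K)(t^4)$ for every knot $\K$. Then $s^2=1$ or
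$s^2=-t^{-2}$.
\end{Theorem}

The converse is proved for each individual pair $(t,s)$, with no genericity
assumption. The first assertion follows from a statement about links, which is
\cite[Theorem 1.3]{Harper}.

\begin{Theorem}\label{thm:links}
Let $\bt$ be $(t,\pm1)$, $(\pm1,t)$, or $(\zeta t,\pm t^{-1})$, where
$t^4\ne1$. The irreducible module with highest weight $\bt$ assigns the value
$\nabla(\mathcal L)(t^2-t^{-2})$ to every link $\mathcal L$.
\end{Theorem}

Here is the idea. Let $W$ be this irreducible module, which has dimension
four. A band bounded by two antiparallel strands carries the module
$W\otimes W^*$, which is generated by one vector of weight zero. The zero
weight space has dimension four, and an eight-dimensional Verma submodule $S$
accounts for two of these dimensions. So, modulo $S$, there is a linear
relation among the untwisted band, the twisted band, and the cut band. This is
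the Conway skein relation. The submodule $S$ contributes nothing to link
invariants, because $8$ does not divide $4$.

\subsection{Relation to other work}
The proof in \cite{Harper} uses parallel strands. It decomposes the tensor
squares of the Verma modules and of $W$, determines the braiding on the
summands, and computes partial traces of projectors. Simple and non-simple
roots are treated separately. The converse rests on computed values of
$\Dsl$ for two knots. The method of proving a skein relation only after
taking a trace goes back to Ishii \cite{IshiiAC} and De Wit--Ishii--Links
\cite{DIL}, who treated the Links--Gould invariants.

We keep Harper's reduction from a Verma module to its irreducible quotient.
The decompositions, eigenvalues, and traces of projectors are replaced by
Proposition \ref{prop:linear} and Lemma \ref{lem:vanish}, and the computed knot
values by Proposition \ref{prop:cubic}. From \cite{Harper} we assume only the
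construction of the invariant, recalled in Sections \ref{sec:qg} and
\ref{ss:def}.

Several ingredients have precedents. Ishii found skein relations for
antiparallel twists of the Links--Gould invariant \cite{IshiiSkein}, see also
\cite[Section 2.3]{Kohli}. L\'opez Neumann and van der Veen color the bands of
a Seifert surface by $V\otimes V^*$ to obtain genus bounds \cite{LNV}. Lemma
\ref{lem:vanish} is an elementary case of the principle that modified traces
vanish on smaller tensor ideals \cite{GKP}. Lemma \ref{lem:modules} is known
\cite{HarperVerma,Harper} and Lemma \ref{lem:generate} is standard; we include
their proofs. Finally, $\Dsl$ agrees, after a change of variables, with the
polynomial $\Lambda_{-1}$ of Garoufalidis and Kashaev \cite{GK,GHKST}. We do
not use this identification.

\subsection{Further questions}
Harper conjectures similar specializations in higher rank. Our argument
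suggests an approach.

\begin{Question}
For an atypical irreducible module $W$ of quantum $\mathfrak{sl}_n$ at
$\zeta$, which skein relations hold in $W\otimes W^*$ modulo the smaller
tensor ideals?
\end{Question}

\subsection{Structure of paper}
Section \ref{sec:qg} fixes conventions, and Section \ref{sec:reps} collects
the representation theory. We prove Theorem \ref{thm:links} in Section
\ref{sec:links} and Theorem \ref{thm:main} in Section \ref{sec:props}.
Appendix \ref{app} contains a computation that is needed only for the
converse.

\section{Unrolled restricted quantum $\mathfrak{sl}_3$ and braiding}
\label{sec:qg}

We recall the ribbon category on which the invariant is defined
\cite{GP,Rupert}, in the conventions of \cite[Sections 2 and 4]{Harper}.

\begin{Notation}
Put $\zeta^a=\exp(\pi\sqrt{-1}\,a/2)$. The positive roots are $\alpha_1$,
$\alpha_2$, and $\rho=\alpha_1+\alpha_2$, with $\br{\alpha_i,\alpha_i}=2$ and
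$\br{\alpha_1,\alpha_2}=-1$. The indices $i,j$ always satisfy
$\{i,j\}=\{1,2\}$. Strings of indices denote products, so that $E_{ij}=E_iE_j$
and $F_{iji}=F_iF_jF_i$. In particular, $E_{12}$ is not the root vector denoted
this way in \cite{Harper}.
\end{Notation}

A \emph{module} is a finite-dimensional complex vector space
$M=\bigoplus M_\mu$, graded by $\mu\in\C\alpha_1\oplus\C\alpha_2$, with
operators $E_i$ and $F_i$ of degrees $\alpha_i$ and $-\alpha_i$. Writing $K_i$
for the operator that acts on $M_\mu$ by $\zeta^{\br{\mu,\alpha_i}}$, we
require
\begin{gather*}
[E_i,F_i]=\frac{K_i-K_i^{-1}}{2\zeta},\qquad [E_i,F_j]=0,\\
E_i^2=F_i^2=0,\qquad E_{1212}=E_{2121},\qquad F_{1212}=F_{2121}.
\end{gather*}
On a tensor product, $E_i$ acts by $E_i\otimes K_i+1\otimes E_i$ and $F_i$ by
$F_i\otimes1+K_i^{-1}\otimes F_i$. The algebra $U^-$ generated by $F_1,F_2$ is
local and has the basis
\[
1,\quad F_1,\quad F_2,\quad F_{12},\quad F_{21},\quad F_{121},\quad F_{212},
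\quad F_{1212}.
\]
The algebra $U^+$ generated by $E_1,E_2$ has the analogous basis.

Modules form a ribbon category with pivot $h=K_1^{-2}K_2^{-2}$. The braiding
$c_{M,N}$ is the action of
\begin{equation}\label{eq:R}
\begin{split}
R=1&+\sum_{i}\bigl(2\zeta E_i\otimes F_i+2\zeta E_{ij}\otimes F_{ji}
-2E_{ij}\otimes F_{ij}-4\zeta E_{iji}\otimes F_{iji}\bigr)\\
&+8E_{1212}\otimes F_{1212},
\end{split}
\end{equation}
followed by $x\otimes y\mapsto\zeta^{\br{\mu,\nu}}y\otimes x$ for
$x\in M_\mu$ and $y\in N_\nu$. The twist is the right partial quantum trace
$\theta_M=\tr_R(c_{M,M})$. It commutes with all morphisms. On a module
generated by a highest weight vector of weight $\lambda$, it is the scalar
$\vartheta=\zeta^{\br{\lambda,\lambda-2\rho}}$.

For a basis $(y_k)$ of $M$, we use the morphisms
\[
\coev(1)=\sum_k y_k\otimes y_k^*,\qquad
\ev(y\otimes\varphi)=\varphi(hy),\qquad
e=\coev\circ\ev\in\operatorname{End}(M\otimes M^*).
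\]
On a band whose antiparallel edges are colored by $M$, the morphism
$\theta_{M\otimes M^*}$ inserts a full twist, and $e$ cuts the band.

\section{Representations}\label{sec:reps}

In this section we find the weights of the relevant irreducible modules and
record two facts about tensor products.

\subsection{Verma modules and their irreducible quotients}
Let $V(\lambda)$ be the Verma module of highest weight $\lambda$. It is free
over $U^-$ on a highest weight vector $v$. Let $W(\lambda)$ be its irreducible
quotient, and let $w$ be the image of $v$. Set
$t_i=\zeta^{\br{\lambda,\alpha_i}}$; we also call $\bt=(t_1,t_2)$ the highest
weight. For a positive root $\beta$, put
$x_\beta=-\zeta^{2\br{\lambda-\rho,\beta}}$, so that
\[
x_{\alpha_1}=t_1^2,\qquad x_{\alpha_2}=t_2^2,\qquad x_\rho=-(t_1t_2)^2.
\]
The three curves of the introduction are $\X_\beta=\{\bt\mid x_\beta=1\}$. The
points listed in Theorem \ref{thm:links} are those that lie on exactly one of
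them.

\begin{Lemma}\label{lem:modules}
If $\bt$ lies on none of the curves, then $V(\lambda)$ is irreducible. If
$\bt$ lies only on $\X_\alpha$, and $\beta,\gamma$ are the other positive
roots, then $W(\lambda)$ has dimension four, with weights $\lambda$,
$\lambda-\beta$, $\lambda-\gamma$, and $\lambda-\beta-\gamma$.
\end{Lemma}

\begin{proof}
Put $p_i=(t_i-t_i^{-1})/(2\zeta)$ and $r_i=(t_i+t_i^{-1})/2$, and let
\[
d=p_1p_2-r_1r_2=-\tfrac12\bigl(t_1t_2+(t_1t_2)^{-1}\bigr).
\]
Then $\X_{\alpha_i}$ is the zero set of $p_i$, and $\X_\rho$ is that of $d$.
With $n_i=p_iF_{ij}v-r_iF_{ji}v$, the commutation relations give
\begin{equation}\label{eq:action}
\begin{aligned}
E_iF_iv&=p_iv, & E_iF_{ij}v&=r_iF_jv, & E_iF_{iji}v&=n_i,
& E_iF_{1212}v&=p_iF_{jij}v,\\
E_jF_iv&=0, & E_jF_{ij}v&=p_jF_iv, & E_jF_{iji}v&=0.
\end{aligned}
\end{equation}
Hence $E_in_i=0$ and $E_jn_i=dF_iv$, and
\[
E_{ij}F_{ij}v=p_1p_2v,\qquad E_{iji}F_{iji}v=p_idv,\qquad
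E_{1212}F_{1212}v=p_1p_2dv.
\]
Left multiplication by a suitable word takes any nonzero weight vector to a
nonzero multiple of $F_{1212}v$. So $V(\lambda)$ is irreducible if
$p_1p_2d\neq0$.

In $W(\lambda)$, a vector of weight below $\lambda$ vanishes if it is killed
by $E_1$ and $E_2$. If only $p_i$ is zero, this gives $F_iw=0$. The remaining
vectors $w$, $F_jw$, $F_{ij}w$, $F_{jij}w$ are nonzero because $p_jd\ne0$. If
only $d$ is zero, then $n_1$ and $n_2$ vanish in $W(\lambda)$. Thus $F_{12}w$
and $F_{21}w$ are linearly dependent, and $F_{121}w=F_{212}w=0$. The vectors
$w$, $F_1w$, $F_2w$, $F_{12}w$ are nonzero because $p_1p_2\ne0$.
\end{proof}

For $\lambda=\rho$ all three numbers $x_\beta$ equal $-1$. Therefore the
Steinberg module $S=V(\rho)$ is irreducible. Its zero weight space $S_0$ has
dimension two.

\subsection{Tensor products}

\begin{Lemma}\label{lem:generate}
For every module $Y$, the module $V(\lambda)\otimes Y$ is free over $U^-$. If
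$M$ is irreducible with highest weight vector $v$, and $v^*\in M^*$ is the
dual lowest weight vector, then $v\otimes v^*$ generates $M\otimes M^*$.
\end{Lemma}

\begin{proof}
Let $M$ be any quotient of $V(\lambda)$. The identity
$F_iu\otimes y=F_i(u\otimes y)-K_i^{-1}u\otimes F_iy$ and induction on word
length show that $M\otimes Y=U^-(v\otimes Y)$. For $M=V(\lambda)$, this gives
$\dim Y$ generators of a $U^-$-module of dimension $8\dim Y$, so the module is
free. If $M$ is irreducible, then so is $M^*$, and
$U^+(v\otimes v^*)=v\otimes U^+v^*=v\otimes M^*$. Now take $Y=M^*$.
\end{proof}

\begin{Lemma}\label{lem:vanish}
Let $W$ be irreducible of dimension four. An endomorphism of $W$ that factors
through a module of the form $Y\otimes S\otimes Y'$ is zero.
\end{Lemma}

\begin{proof}
Otherwise it is invertible, and $W$ is a direct summand of
$Y\otimes S\otimes Y'\cong S\otimes Y\otimes Y'$. By Lemma
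\ref{lem:generate}, $W$ is then projective over $U^-$, and hence free, since
$U^-$ is local. But $\dim U^-=8$.
\end{proof}

\section{Link invariants}\label{sec:links}

We first recall the definition of the invariants, and then prove Theorem
\ref{thm:links}.

\subsection{Unframed invariants}\label{ss:def}
Let $M$ be $V(\lambda)$ or $W(\lambda)$. Its endomorphisms are scalars, since
it is generated by its one-dimensional top weight space. Let $\RT_M$ be the
Reshetikhin--Turaev functor with all strands colored by $M$. If $D$ is a
diagram of an oriented $(1,1)$-tangle $\T$, with total writhe
$\operatorname{wr}(D)$, then
\[
\RT_M(D)=\vartheta^{\operatorname{wr}(D)}\,\Delta_M(\T)\,\id_M
\]
defines an invariant $\Delta_M(\T)$ of the unframed tangle. By definition,
$\Dsl(\K)(t_1,t_2)$ is the Laurent polynomial $\Delta_{V(\lambda)}(\T)$, where
$\T$ is obtained by cutting open the knot $\K$.

\subsection{The Conway polynomial from a twisted band}
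In this subsection $\bt$ lies only on $\X_\alpha$, the other positive roots
are $\beta$ and $\gamma$, and we write $W=W(\lambda)$ and $X=W\otimes W^*$. At
least one of $\beta,\gamma$ is simple, so the quantum dimension of $W$ is
\begin{equation}\label{eq:qdim}
\ev(\coev(1))=(t_1t_2)^{-2}\bigl(1+\zeta^{2\br{\rho,\beta}}\bigr)
\bigl(1+\zeta^{2\br{\rho,\gamma}}\bigr)=0.
\end{equation}

\begin{Proposition}\label{prop:linear}
The module $X$ contains a copy of $S$, and for some $z\in\C$ the morphism
$\theta_X-\id_X+ze$ has its image in this copy.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem:modules}, the weights of $X$ are $0$ with multiplicity four,
$\pm\beta$ and $\pm\gamma$ with multiplicity two, and $\pm\beta\pm\gamma$ with
multiplicity one. Therefore
\[
\dim X_\rho>\dim X_{\rho+\alpha_1}+\dim X_{\rho+\alpha_2};
\]
this reads $2>1$ if $\alpha$ is simple and $1>0$ if $\alpha=\rho$. So a nonzero
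vector of weight $\rho$ is killed by $E_1$ and $E_2$. It generates a copy of
the irreducible module $S$.

Since $S$ is irreducible and nontrivial, $\ev$ vanishes on $S$ and
$\coev(1)\notin S$. The functional $\ev$ also vanishes on $\coev(1)$, by
\eqref{eq:qdim}, but not on $m=w\otimes w^*\in X_0$. As $\dim X_0=4$, we get
\[
X_0\cap\ker(\ev)=S_0\oplus\C\coev(1).
\]
Naturality of the twist gives $\ev\circ\,\theta_X=\ev$, so $\theta_Xm-m$ lies
in this space. The vector $e(m)$ is a nonzero multiple of $\coev(1)$. Hence
$\theta_Xm-m+ze(m)\in S$ for some $z$. The claim follows because $m$ generates
$X$, by Lemma \ref{lem:generate}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Let $\T_+,\T_-,\T_0$ be $(1,1)$-tangles whose diagrams agree outside a disc,
in which they have a positive crossing, a negative crossing, and the oriented
smoothing. Turn the disc sideways, so that these three pictures give morphisms
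$\sigma_+,\sigma_-,\sigma_0\colon W\otimes W^*\to W^*\otimes W$. Then
$\sigma_+=c_{W^*,W}^{-1}$ and $\sigma_-=c_{W,W^*}$, and $\sigma_0$ is a cap
followed by a cup. The ribbon axioms give
$\theta_X=\vartheta^2c_{W^*,W}\,c_{W,W^*}$. Also $\sigma_+e=\vartheta\sigma_0$,
since the two diagrams differ by a positive curl. Thus
\[
\sigma_+(\theta_X-\id_X+ze)=\vartheta^2\sigma_--\sigma_++z\vartheta\sigma_0 .
\]
By Proposition \ref{prop:linear}, this morphism factors through $S$. Placing
it in the disc gives an endomorphism of $W$ that factors through some
$Y\otimes S\otimes Y'$, and this is zero by Lemma \ref{lem:vanish}. The writhe
normalization absorbs the powers of $\vartheta$, leaving
\[
\Delta_W(\T_+)-\Delta_W(\T_-)=z\,\Delta_W(\T_0).
\]
The trivial arc has value $1$, and adding split unknots gives $0$ by
\eqref{eq:qdim}. The usual induction on crossings now shows that
$\Delta_W(\T)=\nabla(\mathcal L)(z)$, where $\mathcal L$ is the closure of
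$\T$. In particular, $\Delta_W(\T)$ depends only on $\mathcal L$.

To find $z$, we evaluate the positive Hopf link, whose Conway polynomial is
$z$. For $y\in W_\mu$, formula \eqref{eq:R} shows that
$c_{W,W}^2(w\otimes y)$ equals $\zeta^{2\br{\lambda,\mu}}w\otimes y$ plus terms
whose first factor has weight below $\lambda$. So $\tr_R(c_{W,W}^2)$
multiplies $w$ by $\sum_\mu\zeta^{2\br{\lambda-\rho,\mu}}$, summed over the
four weights of $W$. Dividing by $\vartheta^2$ gives
\[
z=(t_1t_2)^2\bigl(1-x_\beta^{-1}\bigr)\bigl(1-x_\gamma^{-1}\bigr).
\]
This is $t^2(1-t^{-2})(1+t^{-2})$ at $(t,\pm1)$ and $(\pm1,t)$, and it is
$-(1+t^{-2})(1-t^2)$ at $(\zeta t,\pm t^{-1})$. In each case $z=t^2-t^{-2}$.
\end{proof}

\section{Properties of $\Dsl$}\label{sec:props}

We now return to the Verma modules and prove the two parts of Theorem
\ref{thm:main}.

\subsection{Evaluation to the Alexander polynomial}

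\begin{proof}[Proof of the first part of Theorem \ref{thm:main}]
Let $\T$ be the knot $\K$ cut open. It has only one component, so by
naturality the projection $V(\lambda)\to W(\lambda)$ slides along it from one
end to the other. Hence $\Delta_{V(\lambda)}(\T)=\Delta_{W(\lambda)}(\T)$. For
$t^4\ne1$, Theorem \ref{thm:links} shows that $\Dsl(\K)$ takes the value
$\DA(\K)(t^4)$ at $(t,\pm1)$, $(\pm1,t)$, and $(\zeta t,\pm t^{-1})$. By
continuity this holds for all $t\in\C^\times$. Replacing $t$ by $-\zeta t$
turns the last point into $(t,\pm\zeta/t)$ and leaves $t^4$ unchanged.
\end{proof}

\subsection{A cubic skein relation and the converse}

The following identity is proved in Appendix \ref{app}.

\begin{Lemma}\label{lem:48}
Every vector $m$ of weight zero, in any module, satisfies
\[
(\theta-1)^2(\theta+1)m=48F_{1212}E_{1212}m.
\]
\end{Lemma}

\begin{Proposition}\label{prop:cubic}
Suppose that $V=V(\lambda)$ is irreducible, and let $X=V\otimes V^*$. Then
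$(\theta_X-1)^2(\theta_X+1)=\kappa e$ for some $\kappa\neq0$.
\end{Proposition}

\begin{proof}
Let $m=v\otimes v^*$ and $n=F_{1212}E_{1212}m$. Since $U^+v^*=V^*$ has
dimension eight, $\varphi=E_{1212}v^*$ is nonzero. The vector
$n=F_{1212}(v\otimes\varphi)$ has the component $F_{1212}v\otimes\varphi$, so
$n\ne0$.

Clearly $n$ has weight zero and $F_in=0$. The vector $E_{1212}m$ is a highest
weight vector of weight $2\rho$. For this weight $p_1=p_2=0$, so $E_in=0$ by
\eqref{eq:action}. Thus $n$ is invariant, and by Schur's lemma it is a nonzero
multiple of $\coev(1)$. The same is true of $e(m)$. By Lemma \ref{lem:48}, the
claimed relation holds on $m$, and $m$ generates $X$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:main}]
Attach two interlaced unknotted bands to a disc, with $a$ and $b$ full twists,
to form the standard genus one surface with Seifert matrix
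$\left(\begin{smallmatrix}a&1\\0&b\end{smallmatrix}\right)$. Its boundary is a
double twist knot $\K_{a,b}$, and $\DA(\K_{a,b})(u)=1+ab(u-2+u^{-1})$. Let
$(\varepsilon_0,\dots,\varepsilon_3)=(1,-1,-1,1)$ be the coefficients of
$(x-1)^2(x+1)$. Since $\sum\varepsilon_a=\sum a\varepsilon_a=0$, we have
\begin{equation}\label{eq:zero}
\sum_{a,b=0}^3\varepsilon_a\varepsilon_b\,\DA(\K_{a,b})=0.
\end{equation}

Suppose that $(t,s)$ lies on none of the three curves. The corresponding Verma
module $V$ is then irreducible. Draw the surface flat in the plane, with each
full twist represented by a curl of the band. Orient the boundary so that the
bands carry $X=V\otimes V^*$, and cut it open at a point on the disc. The
diagram has writhe zero, because the four crossings at each band crossing
cancel. The twisted parts of the bands act by $\theta_X^a$ and $\theta_X^b$.
By Proposition \ref{prop:cubic}, summing with coefficients
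$\varepsilon_a\varepsilon_b$ replaces each of them by $\kappa e$. This cuts
both bands and leaves an unknot diagram of writhe zero. Therefore
\[
\sum_{a,b=0}^3\varepsilon_a\varepsilon_b\,\Dsl(\K_{a,b})(t,s)=\kappa^2\ne0.
\]
By \eqref{eq:zero}, the invariant at $(t,s)$ is not an evaluation of $\DA$.

So the hypothesis forces $s^2=1$, or $s^2=-t^{-2}$, or $t^2=1$. In the last
case, the first part of the theorem applied to the trefoil gives
\[
s^4-1+s^{-4}=\Dsl(\mathsf{3_1})(t,s)=\DA(\mathsf{3_1})(1)=1.
\]
Then $s^4=1$, so again $s^2=1$ or $s^2=-1=-t^{-2}$.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:48}}\label{app}

We write the twist in terms of words, after which the computation only
involves concatenating them.

\begin{proof}
Let $y$ have weight $\mu$, and put $k_i=\zeta^{\br{\mu,\alpha_i}}$. A term
$A\otimes B$ of $R$, with $A$ of degree $\nu$, contributes
\[
\zeta^{\br{\mu+\nu,\mu}}BhAy=\zeta^{\br{\mu+\nu,\mu-2\rho}}BAy
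\]
to $\theta y=\tr_R(c)y$. Since $\zeta^{\br{\alpha_i,\mu-2\rho}}=-k_i$, formula
\eqref{eq:R} gives
\begin{equation}\label{eq:theta}
\begin{split}
\theta y=\zeta^{\br{\mu,\mu-2\rho}}\Bigl(1+\sum_i\bigl(&-2\zeta k_iF_iE_i
+2k_1k_2(\zeta F_{ji}-F_{ij})E_{ij}\\
&+4\zeta k_i^2k_jF_{iji}E_{iji}\bigr)+8k_1^2k_2^2F_{1212}E_{1212}\Bigr)y.
\end{split}
\end{equation}
We need the following values.
\[
\begin{array}{c|ccccc}
\mu & 0 & \alpha_i & \rho & \rho+\alpha_i & 2\rho\\ \hline
\rule{0pt}{2.6ex}\zeta^{\br{\mu,\mu-2\rho}} & 1 & 1 & -1 & 1 & 1\\
(k_i,k_j) & (1,1) & (-1,-\zeta) & (\zeta,\zeta) & (-\zeta,1) & (-1,-1)
\end{array}
\]
Define
\begin{gather*}
a_1=\sum_iF_iE_im,\qquad a_2=\sum_iF_{ij}E_{ji}m,\qquad
a_2'=\sum_iF_{ij}E_{ij}m,\\
a_3=\sum_iF_{iji}E_{iji}m,\qquad a_4=F_{1212}E_{1212}m.
\end{gather*}
For words $I$ and $J$ we have $\theta F_IE_Jm=F_I\theta E_Jm$. Apply
\eqref{eq:theta} to $y=E_Jm$, and discard the words that have two equal
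adjacent letters or more than four letters. This yields
\begin{align*}
\theta m&=m-2\zeta a_1+2\zeta a_2-2a_2'+4\zeta a_3+8a_4,
& \theta a_2'&=-a_2'-4a_4,\\
\theta a_1&=a_1-2a_2-2a_3+8\zeta a_4,
& \theta a_3&=a_3-4\zeta a_4,\\
\theta a_2&=-a_2-2a_3+4\zeta a_4,
& \theta a_4&=a_4.
\end{align*}
It follows that
\[
(\theta+1)(\theta-1)m=4\zeta(a_2-a_1)+8\zeta a_3+48a_4.
\]
The operator $\theta-1$ kills $a_4$ and sends both $a_2-a_1$ and $a_3$ to
$-4\zeta a_4$. Applying it once more therefore gives $(16+32)a_4=48a_4$.
\end{proof}

\end{document}
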